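\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\wA}{\widetilde A}
\newcommand{\wR}{\widetilde R}
\newcommand{\Ami}{A_{\min}}
\newcommand{\Ama}{A_{\max}}
\newcommand{\R}{\mathbb R}
\newcommand{\ess}{\sigma_{\operatorname{ess}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\inj}{\operatorname{i}}

\title{\itshape Essential spectra of exterior elliptic problems\\ from a single cutoff identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a symmetric strongly elliptic operator of order $2m$ on an exterior domain,
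Grubb showed that the essential spectrum of an invertible realization is the
union of two sets: the essential spectrum of the operator on $\R^n$, and that of
the operator $T$ describing the boundary condition. We give a short elementary
proof.

One commutator identity and Rellich's theorem show that the two terms in
Kre\u\i{}n's formula annihilate each other modulo compact operators, and the
theorem follows by multiplying two factors. All orders are treated together.
No Poisson operators, singular Green operators or boundary regularity enter, so
the result holds in the complement of any compact set.

\medskip\noindent
{\bf AMS Subject Classification:} 35J40, 35P05, 47A10, 47A53.
\end{abstract}

\section{Introduction}\label{Intro}

Consider on $\R^n$, $n\ge2$, a differential operator of order $2m\ge2$,
\begin{equation}\label{A}
A=\sum_{|\alpha|\le 2m}a_\alpha(x)D^\alpha,\qquad
\operatorname{Re}\sum_{|\alpha|=2m}a_\alpha(x)\xi^\alpha\ge c|\xi|^{2m},\quad c>0,
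\end{equation}
whose coefficients are smooth, with all derivatives of order $\ge0$ bounded. Let
$\Omega_+$ be the complement of a compact set. We write $A_0$ for the maximal
realization of $A$ in $L_2(\R^n)$ and $A_\gamma$ for the Dirichlet realization
in $L_2(\Omega_+)$. Both are assumed invertible, as they will be after a large
constant is added to $A$.

Suppose for the moment that $A$ is symmetric and $\partial\Omega_+$ is smooth.
For $m=1$, Birman \cite{B62} proved that the Dirichlet, Neumann and Robin
realizations all have the essential spectrum of $A_0$. Spectral asymptotics for
the differences of their inverses were found by Birman and Solomiak \cite{BS80}
and by Grubb \cite{G84,G84a}. Gesztesy and Malamud \cite{GM08} announced
the stability of the essential spectrum for a class of nonlocal conditions in
any even order.

A general boundary condition can create new essential spectrum. In the theory of
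Kre\u\i{}n, Vishik, Birman and Grubb (see \cite{G68}, or \cite[Ch.~13]{G09}), an
invertible operator $T$ in a closed subspace $V$ of
$Z=\{z\in L_2(\Omega_+)\mid Az=0\}$ determines a realization $\wA$ with
\begin{equation}\label{Krein}
\wA^{-1}=A_\gamma^{-1}+\inj_VT^{-1}\pr_V .
\end{equation}
Here $\inj_V$ is the injection of $V$ and $\pr_V$ is the orthogonal projection
onto $V$. The main result of Grubb \cite{G11} is that
\begin{equation}\label{main}
\ess\wA=\ess A_0\cup\ess T .
\end{equation}
It is proved there for $m=1$, $V=Z$ (Theorem 4.1 and Corollary 4.2), and for
general $m$ with $T$ selfadjoint and $V$ coming from a normal boundary condition
(Theorem 6.1). On a bounded domain $A_\gamma^{-1}$ is compact, and Weyl's theorem
applies directly to \eqref{Krein}; cf.\ \cite[Sect.~5]{G12}. On an exterior
domain both terms can be noncompact, and one must show that they do not interact.

In \cite{G11} this is done by writing the second term in terms of Poisson
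operators. Their cutoffs are estimated by solving a Dirichlet problem on a second
exterior domain in all Sobolev spaces. Birman's theorem is then brought in, with
a proof through the spectral theory of singular Green operators. We know of no
other published proof of \eqref{main}.

We replace all of these steps by the following observation. If a bounded operator
$S$ vanishes on $AC_0^\infty(\Omega_+)$, and $\eta\in C_0^\infty(\R^n)$ equals $1$
near the obstacle, then
\[
S=S\eta+S[A,\eta]A_0^{-1},
\]
and the last term is compact. Applied to $A_0^{-1}-A_\gamma^{-1}$, this gives
Birman's theorem. Applied to $\wA^{-1}-A_\gamma^{-1}$, it shows that the terms in
\eqref{Krein} do not interact. With no regularity assumption on
$\partial\Omega_+$, we obtain:

\smallskip
1) For every invertible realization $\wA$, whether or not $A$ is symmetric,
$\ess\wA$ contains $\ess A_0$.

\smallskip
2) For symmetric $A$, \eqref{main} holds for all $m$, all $V$ and all invertible
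$T$, selfadjoint or not. So does the block decomposition of $\wA^{-1}$ in
\cite[Th.~4.1]{G11}.

\smallskip
The proof of \eqref{main} consists of Lemma~\ref{cutoff},
Proposition~\ref{products} and Theorem~\ref{thm}. Section~\ref{Boundary} only
rewrites the realizations in terms of boundary conditions when the boundary is
smooth. The asymptotic formulas for singular values in \cite{G11} are separate
results, which are neither used nor reproved here.

The tools are classical. Commutators with a cutoff are the usual means of proving
the decomposition principle for essential spectra, see Glazman \cite{Gl65} and,
e.g., Gol\'enia and Moroianu \cite[App.~C]{GoM08}. They were applied to exterior
problems in \cite{G84,G84a}. It is also well known that operators with compact
mutual products contribute separately to the nonzero essential spectrum of their
sum, see Pushnitski and Yafaev \cite[Prop.~3.1]{PY13}. Starting from
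\eqref{Krein} and separating a neighborhood of the boundary from infinity is
Grubb's idea. Our contribution is to notice that one identity suffices for this,
because it requires nothing of an inverse except that it sends $A\varphi$ to
$\varphi$ for test functions $\varphi$.

\section{Description of the operators}\label{Description}

Let $A'$ be the formal adjoint of $A$; it also satisfies \eqref{A}. In
$L_2(\Omega_+)$, let $\Ami$ be the closure of $A|_{C_0^\infty(\Omega_+)}$, and let
$\Ama=(\Ami')^*$, so that $Z=\ker\Ama$. A {\it realization} of $A$ is an operator
$\wA$ with $\Ami\subset\wA\subset\Ama$. Its adjoint is then a realization of $A'$.

{\it Invertible} will mean bijective with bounded inverse. For a closed operator
$P$, we let $\ess P$ be the set of $\lambda\in\mathbb C$ such that $P-\lambda$ is
not Fredholm. This is the usual notion when $P$ is selfadjoint; for other
definitions see Remark~\ref{variants}. For bounded operators, $S_1\sim S_2$ means
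that $S_1-S_2$ is compact.

We use four textbook facts (see e.g.\ \cite[Sect.~18.1]{H85} for (a), and
\cite[Ch.~12]{G09} for (b)).
\begin{itemize}
\item[(a)] $D(A_0)=H^{2m}(\R^n)$, and $A_0^*=A_0'$.
\item[(b)] $A_\gamma$, defined by the Lax--Milgram lemma, is the realization with
domain $D(\Ama)\cap H_0^m(\Omega_+)$, and $A_\gamma^*=A'_\gamma$. Here
$H^m_0(\Omega_+)$ is the closure of $C_0^\infty(\Omega_+)$ in $H^m(\R^n)$.
\item[(c)] (Rellich) Multiplication by a bounded function with compact support is
compact from $H^1(\R^n)$ to $L_2(\R^n)$.
\item[(d)] (Atkinson) A bounded operator is Fredholm if and only if it is
invertible modulo compact operators.
\end{itemize}

Extension by zero identifies $L_2(\Omega_+)$ with a closed subspace of
$L_2(\R^n)$. When $P$ is an invertible operator in a closed subspace $X$ of
$L_2(\R^n)$, we write $P^{-1}\oplus0$ for its inverse extended by $0$ on
$X^\perp$. Since $I-\lambda(P^{-1}\oplus0)=(P-\lambda)P^{-1}\oplus I$, we have
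\begin{equation}\label{invert}
P-\lambda\text{ is Fredholm}\iff I-\lambda(P^{-1}\oplus0)\text{ is Fredholm},
\end{equation}
with equal indices. For an invertible realization $\wA$, we define the following
bounded operators in $L_2(\R^n)$:
\begin{equation}\label{QRG}
Q=A_0^{-1},\qquad R=A_\gamma^{-1}\oplus0,\qquad \wR=\wA^{-1}\oplus0,\qquad G=\wR-R.
\end{equation}
By (a), (b) and the closed graph theorem, $Q$, $R$, $Q^*$ and $R^*$ are bounded
from $L_2(\R^n)$ to $H^1(\R^n)$. Hence (c) gives
\begin{equation}\label{local}
\psi Q\sim Q\psi\sim\psi R\sim R\psi\sim0
\quad\text{for bounded $\psi$ with compact support.}
\end{equation}

Now let $A=A'$. We recall the correspondence of \cite{G68} and include a proof of
the part we need. For $u\in D(\Ama)$, put $u_\zeta=u-A_\gamma^{-1}Au\in Z$. Let
$T$ be a closed, densely defined operator in a closed subspace $V\subset Z$. The
operator {\it corresponding to $T$} is the restriction $\wA$ of $\Ama$ to
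\begin{equation}\label{domain}
D(\wA)=\{u\in D(\Ama)\mid u_\zeta\in D(T),\ \pr_VAu=Tu_\zeta\}.
\end{equation}
It is a realization, since $u_\zeta=0$ and $Au\perp Z$ for $u\in D(\Ami)$.

\begin{lemma}\label{param}
$\wA$ is invertible if and only if $T$ is invertible, and then \eqref{Krein}
holds, that is, $G=T^{-1}\oplus0$. The selfadjoint invertible realizations are
exactly those corresponding to selfadjoint invertible operators $T$.
\end{lemma}

\begin{proof}
By \eqref{domain}, the solutions of $\wA u=f$ are the functions
$u=A_\gamma^{-1}f+z$ with $z\in D(T)$ and $Tz=\pr_Vf$. This proves the first
assertion, and \eqref{Krein} shows that $\wA$ is selfadjoint when $T$ is.
Conversely, for any selfadjoint invertible realization, $G$ is selfadjoint with
range in $Z$. It is injective on the closure $V$ of its range and vanishes on
$V^\perp$, so we can take $T=(G|_V)^{-1}$.
\end{proof}

\section{The cutoff identity}\label{Cutoff}

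In this section $A$ need not be symmetric. Let $\eta\in C_0^\infty(\R^n,\R)$ be
equal to $1$ on a neighborhood of $\R^n\setminus\Omega_+$.

\begin{lemma}\label{cutoff}
Let $S$ be a bounded operator in $L_2(\R^n)$ with $SA\varphi=0$ for all
$\varphi\in C_0^\infty(\Omega_+)$. Then $S\sim S\eta$.
\end{lemma}

\begin{proof}
For $u\in C_0^\infty(\R^n)$ we have $(1-\eta)u\in C_0^\infty(\Omega_+)$, and
therefore
\[
SAu=SA(\eta u)=S\eta Au+S[A,\eta]u .
\]
This extends by continuity to $u\in H^{2m}(\R^n)$. Taking $u=Qf$, we get
\begin{equation}\label{identity}
S=S\eta+S[A,\eta]Q .
\end{equation}
By Leibniz' rule, $[A,\eta]$ is a differential operator of order at most $2m-1$
with coefficients in $C_0^\infty(\R^n)$. So $[A,\eta]Q$ maps $L_2(\R^n)$ boundedly
into the $H^1$-functions supported in $\operatorname{supp}\eta$, and it is compact
in $L_2(\R^n)$ by (c).
\end{proof}

\begin{proposition}\label{products}
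For every invertible realization $\wA$,
\begin{equation}\label{three}
R\sim Q,\qquad G\eta\sim G\sim\eta G,\qquad GQ\sim0\sim QG .
\end{equation}
\end{proposition}

\begin{proof}
Each of $Q$, $R$ and $\wR$ sends $A\varphi$ to $\varphi$ for
$\varphi\in C_0^\infty(\Omega_+)$. Thus Lemma~\ref{cutoff} applies to $Q-R$ and to
$G$. Together with \eqref{local} it gives
\[
Q-R\sim Q\eta-R\eta\sim0,\qquad G\sim G\eta,\qquad GQ\sim G\eta Q\sim0 .
\]
The same argument for the realization $\wA^*$ of $A'$ gives $G^*\sim G^*\eta$ and
$G^*Q^*\sim0$. The remaining two relations are the adjoints of these.
\end{proof}

\section{Perturbations}\label{Perturbations}

\begin{theorem}\label{thm}
Let $\wA$ be an invertible realization and let $\lambda\in\mathbb C$. Then
$\wA-\lambda$ is Fredholm if and only if both $A_0-\lambda$ and $I-\lambda G$ are
Fredholm. In particular, $\ess A_0\subset\ess\wA$.

If $A=A'$ and $\wA$ corresponds to $T$, then
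\[
\ess\wA=\ess A_0\cup\ess T .
\]
\end{theorem}

\begin{proof}
By \eqref{three}, $\wR\sim Q+G$ and $QG\sim GQ\sim0$. Hence
\begin{equation}\label{factor}
I-\lambda\wR\;\sim\;(I-\lambda Q)(I-\lambda G)\;\sim\;(I-\lambda G)(I-\lambda Q).
\end{equation}
In any algebra with unit, a product of two commuting elements is invertible if and
only if both factors are. So by (d), $I-\lambda\wR$ is Fredholm if and only if
$I-\lambda Q$ and $I-\lambda G$ are Fredholm. Now apply \eqref{invert} to $\wA$
and $A_0$. For the last assertion apply it also to $T$, since $G=T^{-1}\oplus0$.
\end{proof}

This proves \eqref{main}. The remaining statements of \cite[Th.~4.1]{G11} can also
be read off from \eqref{three}. Divide $\Omega_+$ into two disjoint measurable
sets $\Omega_<$ and $\Omega_>$, where $\Omega_<$ is bounded and $\Omega_>$ has
positive distance from $\R^n\setminus\Omega_+$. Let $r^<$, $r^>$ denote restriction
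to these sets, and let $e^<$, $e^>$ denote extension by zero.

\begin{corollary}\label{blocks}
Let $A=A'$, and let $\wA$ correspond to an invertible $T$. Then
\begin{equation}\label{block}
\wA^{-1}\sim(r^<Ge^<)\oplus(r^>A_\gamma^{-1}e^>),
\end{equation}
and
\begin{gather}
\ess(r^<Ge^<)\cup\{0\}=\ess T^{-1}\cup\{0\},\qquad
\ess(r^>A_\gamma^{-1}e^>)\cup\{0\}=\ess A_0^{-1},\label{blockspec}\\
\ess\wA^{-1}=\ess T^{-1}\cup\ess A_0^{-1}.\label{invspec}
\end{gather}
\end{corollary}

\begin{proof}
Let $p$ and $q$ be the characteristic functions of $\Omega_<$ and $\Omega_>$, and
choose $\eta$ with $\eta q=0$. Then $Gq\sim qG\sim0$ by \eqref{three}, and
$Rp\sim pR\sim0$ by \eqref{local}. Since $p+q=1$ on $\Omega_+$, it follows that
\[
pGp\sim G=T^{-1}\oplus0,\qquad qRq\sim R\sim A_0^{-1}.
\]
Adding these gives \eqref{block}. They also give \eqref{blockspec} away from $0$,
and Theorem~\ref{thm} gives \eqref{invspec} away from $0$. Finally, $0$ lies in
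$\ess A_0^{-1}$ and in $\ess\wA^{-1}$. Indeed, $A_0$ and $\wA$ are closed and
unbounded, so the ranges of their inverses are not closed.
\end{proof}

\begin{remark}\label{variants}
Formula \eqref{factor} also shows that the index of $\wA-\lambda$ is the sum of
the indices of $A_0-\lambda$ and $I-\lambda G$, and the first of these is $0$ when
$A=A'$. Moreover, $I-\lambda\wR$ is left invertible modulo compact operators if and
only if both factors are. Hence \eqref{main} remains true if the essential spectrum
is defined by failure to be Fredholm of index $0$, or by singular sequences. All
the proofs apply unchanged to uniformly strongly elliptic systems.
\end{remark}

\section{Boundary conditions in the second-order and higher order cases}\label{Boundary}

We now check that the realizations considered in \cite{G11} are those of
Theorem~\ref{thm}. This is the standard translation of \cite{G68,G71}, and it
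involves no further spectral analysis. Let $A=A'$, and let $\Omega_+$ be the
exterior of a nonempty smooth bounded open set with boundary $\Sigma$.

Let $\gamma u=\{\gamma_ju\}_{0\le j<m}$ be the Dirichlet data. Let $\chi u$ be the
Neumann data for which Green's formula reads
\[
(Au,v)-(u,Av)=(\chi u,\gamma v)-(\gamma u,\chi v),\qquad u,v\in H^{2m}(\Omega_+).
\]
To give the boundary conditions a meaning, we need the trace theory of Lions and
Magenes \cite{LM68}, stated for exterior domains in \cite[Sect.~3]{G12}:
\begin{itemize}
\item $\gamma$ and $\chi$ extend continuously to $D(\Ama)$, with values in
$\mathcal X=\prod_{j<m}H^{-j-\frac12}(\Sigma)$ and in
$\prod_{j<m}H^{-2m+j+\frac12}(\Sigma)$, respectively. Green's formula extends to
$u\in H^{2m}(\Omega_+)$, $v\in D(\Ama)$.
\item $D(A_\gamma)=\{u\in H^{2m}(\Omega_+)\mid\gamma u=0\}$, and
$\gamma:Z\to\mathcal X$ is an isomorphism.
\end{itemize}
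Let $K_\gamma:\mathcal X\to L_2(\Omega_+)$ be the inverse of this isomorphism, and
set $P_{\gamma,\chi}=\chi K_\gamma$. For $u\in D(\Ama)$ we have
$u_\zeta=K_\gamma\gamma u$. Green's formula, applied to $u-u_\zeta\in D(A_\gamma)$
and an arbitrary element of $Z$, then gives
\begin{equation}\label{Green}
K_\gamma^*Au=\chi u-P_{\gamma,\chi}\gamma u .
\end{equation}

Divide $\{0,\dots,m-1\}$ into disjoint sets $K_0\ne\emptyset$ and $J_0$, and write
$\gamma_{K_0}=\{\gamma_k\}_{k\in K_0}$. Let $F_0=(F_{jk})_{j\in J_0,\,k\in K_0}$ be
a matrix of differential operators on $\Sigma$, where $F_{jk}$ has order at most
$j-k$ (and is zero if $j<k$). Put
\[
Y=\prod_{k\in K_0}H^{-k-\frac12}(\Sigma),\qquad
\Phi=\begin{pmatrix}I\\F_0\end{pmatrix}:Y\to\mathcal X,\qquad
\kappa=K_\gamma\Phi .
\]
Then $\kappa$ is an isomorphism of $Y$ onto a closed subspace $V$ of $Z$.

\begin{proposition}\label{bc}
Let $T$ be a closed, densely defined operator in $V$, and let $L=\kappa^*T\kappa$,
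acting from $D(L)=\kappa^{-1}D(T)\subset Y$ to $Y^*$. The realization corresponding
to $T$ is defined by the boundary condition
\begin{equation}\label{condition}
\gamma u=\Phi\gamma_{K_0}u,\qquad \gamma_{K_0}u\in D(L),\qquad
\Phi^*\chi u=(L+\Phi^*P_{\gamma,\chi}\Phi)\gamma_{K_0}u .
\end{equation}
\end{proposition}

\begin{proof}
The first two conditions say that $u_\zeta\in D(T)$, and then
$u_\zeta=\kappa\gamma_{K_0}u$. The nullspace of $\kappa^*$ is $V^\perp$, so
$\pr_VAu=Tu_\zeta$ is equivalent to $\kappa^*Au=L\gamma_{K_0}u$. By \eqref{Green},
this is the third condition.
\end{proof}

The space $V$ is separable and infinite dimensional. So any selfadjoint invertible
operator $T_0$ in a separable infinite dimensional Hilbert space is unitarily
equivalent to an operator $T$ in $V$. By Lemma~\ref{param} and Theorem~\ref{thm},
\eqref{condition} then defines a selfadjoint invertible realization with
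\begin{equation}\label{prescribe}
\ess\wA=\ess A_0\cup\ess T_0 .
\end{equation}

In the second-order case of \cite{G11}, we have $\Phi=I$ and $V=Z$, and $\chi$ is
the conormal derivative $\nu_A$. Then \eqref{condition} is the Neumann-type
condition $\nu_Au=C\gamma_0u$ with $C=L+P_{\gamma,\chi}$, and
$G=K_\gamma L^{-1}K_\gamma^*$. Thus Theorem~\ref{thm} and Corollary~\ref{blocks}
contain Theorem 4.1 and Corollary 4.2 of \cite{G11}. The choice $T=aI$ with
$a\in\R\setminus\{0\}$ adjoins the point $a$ to the essential spectrum. In this
case $C=aK_\gamma^*K_\gamma+P_{\gamma,\chi}$. It is a first-order
pseudodifferential operator, since $K_\gamma^*K_\gamma$ and $P_{\gamma,\chi}$ are
known to be pseudodifferential of orders $-1$ and $1$ \cite{B71,G96}.

For general $m$, a selfadjoint elliptic normal boundary condition other than the
Dirichlet condition has the form
\[
\gamma u=\Phi\gamma_{K_0}u,\qquad \Phi^*\chi u=G_1\gamma_{K_0}u,
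\]
with $\Phi$ as above and a matrix $G_1$ of differential operators \cite{G71}.
Replacing $G_1$ by $L+\Phi^*P_{\gamma,\chi}\Phi$ gives \eqref{condition}, and
Theorem~\ref{thm} for this realization is Theorem 6.1 of \cite{G11}.

We end with a case where this trace theory is not available.

\begin{example}
Let $A=1-\Delta$, and let $\R^n\setminus\Omega_+$ be any compact set with nonempty
interior, for instance a filled von Koch snowflake in the plane. Let $E$ be the
exponentially decaying fundamental solution of $A$. For interior points $y$ of the
obstacle, the functions $E(\cdot-y)|_{\Omega_+}$ lie in $Z$. They are linearly
independent, by analytic continuation to their singularities, so $\dim Z=\infty$.
By Theorem~\ref{thm}, the selfadjoint realization corresponding to $T=aI$ in $Z$,
$a\in\R\setminus\{0\}$, has essential spectrum $\{a\}\cup[1,\infty[\,$.
\end{example}

\end{document}
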